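\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\title{Concentration in Lotka-Volterra parabolic or integral equations:\\ a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two selection-mutation equations, one with a diffusion and one with a mutation kernel. Barles, Mirrahimi and Perthame proved that, for small mutations, the Hopf-Cole transform of the density converges along a subsequence to a solution of a constrained Hamilton-Jacobi equation. We give a short, self-contained proof of both cases of their result. The main work in their proof consists of gradient estimates, and we replace each of them by an elementary convexity argument. One assumption on the initial data turns out to be unnecessary.
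\end{abstract}

\noindent{\bf AMS Class. No:} 35B25, 35K57, 47G20, 49L25, 92D15

\section{Introduction}

Let $n_\e(t,x)\geq0$ be the density, at time $t\geq 0$, of the individuals of a population that carry the trait $x\in\R^d$. They grow at a rate $R(x,I)$ and compete through a single quantity $I$, a weighted size of the population. The small parameter $\e$ sets both the size of the mutations and the time scale. If mutations act as a diffusion, the model is
\begin{equation}\label{par}
\p_t n_\e-\e\Delta n_\e=\frac{n_\e}{\e}R(x,I_\e(t)),\qquad n_\e(0,\cdot)=n_\e^0,
\end{equation}
\begin{equation}\label{parI}
I_\e(t)=\int_{\R^d}\psi(x)\,n_\e(t,x)\,dx.
\end{equation}
If they are jumps with law $K$, occurring at a rate $b$, it is
\begin{equation}\label{int}
\p_t n_\e=\frac{n_\e}{\e}R(x,I_\e(t))+\frac1\e\int K(z)\,b(x+\e z,I_\e(t))\,n_\e(t,x+\e z)\,dz,\qquad n_\e(0,\cdot)=n_\e^0,
\end{equation}
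\begin{equation}\label{intI}
I_\e(t)=\int_{\R^d}n_\e(t,x)\,dx.
\end{equation}
As $\e\to0$ the population concentrates on some dominant traits. Following \cite{DJMP,BP,PB}, one locates them by means of
\[
u_\e=\e\ln n_\e,\qquad u_\e^0=\e\ln n_\e^0 .
\]
The general convergence result for $u_\e$ is due to Barles, Mirrahimi and Perthame \cite{BMP}. The aim of this paper is to prove it more simply.

\medskip
All our assumptions are taken from \cite{BMP}. To write them only once, we set
\[
r=R\ \text{ for \eqref{par}-\eqref{parI}},\qquad\qquad r=R+b\ \text{ and }\ \psi\equiv1\ \text{ for \eqref{int}-\eqref{intI}}.
\]
The constants below are positive and independent of $\e$, and $I_m<I_M$. The weight and the growth rate satisfy
\begin{equation}\label{Hpsi}
\psi_m\leq\psi\leq\psi_M,\qquad \psi\in W^{2,\infty}(\R^d),
\end{equation}
\begin{equation}\label{Hr}
\min_{x}r(x,I_m)=0=\max_x r(x,I_M),\qquad -K_1\leq\frac{\p r}{\p I}\leq-K_1^{-1},
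\end{equation}
\begin{equation}\label{HR}
\|R(\cdot,I)\|_{W^{2,\infty}(\R^d)}\leq K_2\quad\text{for } I\in J:=[I_m/2,\,2I_M],
\end{equation}
and the initial data satisfy
\begin{equation}\label{H0}
I_m\leq\int\psi\, n_\e^0\,dx\leq I_M,\qquad 0\leq n_\e^0(x)\leq e^{(-A|x|+B)/\e}.
\end{equation}
For the integral model we also require
\begin{equation}\label{HK}
K\geq0,\qquad\int K(z)\,dz=1,\qquad\int K(z)e^{|z|^2}dz<\infty,
\end{equation}
\begin{equation}\label{Hb}
b_m\leq b\leq b_M,\qquad|\nabla_x b|\leq L_1b,\qquad|b(x,I_1)-b(x,I_2)|\leq L_2|I_1-I_2|.
\end{equation}

The next two statements contain Theorems 1.1 and 1.2 of \cite{BMP}. The limit $I$ may jump, so the meaning of ``viscosity solution'' has to be specified; this is done in Section \ref{sec:asymp}.

\begin{theorem}\label{th:par}
Under \eqref{Hpsi}-\eqref{H0}, let $n_\e$ solve \eqref{par}-\eqref{parI}. Along a subsequence, $I_\e$ converges a.e.\ to a function $I$, $n_\e$ converges weakly to a measure $n$, and $u_\e$ converges locally uniformly to a viscosity solution $u\in C((0,\infty)\times\R^d)$ of
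\begin{equation}\label{HJpar}
\p_tu=|\nabla u|^2+R(x,I(t)),\qquad\max_{x\in\R^d}u(t,x)=0\quad\text{for all }t>0.
\end{equation}
For a.e.\ $t$,
\begin{equation}\label{conc}
\int\psi(x)\,n(t,dx)=I(t),\qquad\operatorname{supp}n(t,\cdot)\subset\{u(t,\cdot)=0\}.
\end{equation}
If moreover the $u_\e^0$ are continuous and converge locally uniformly to $u^0$, then $u\in C([0,\infty)\times\R^d)$ and $u(0,\cdot)=u^0$.
\end{theorem}

\begin{theorem}\label{th:int}
Under \eqref{Hr}-\eqref{Hb}, let $n_\e$ solve \eqref{int}-\eqref{intI}. Suppose that the $u_\e^0$ have a common Lipschitz constant $L$ and converge locally uniformly to $u^0$. Along a subsequence, $I_\e$ converges a.e.\ to a function $I$, $n_\e$ converges weakly to a measure $n$, and $u_\e$ converges locally uniformly to a viscosity solution $u\in C([0,\infty)\times\R^d)$ of
\begin{equation}\label{HJint}
\p_tu=R(x,I(t))+b(x,I(t))\int K(z)e^{\nabla u\cdot z}dz,\qquad\max_{x\in\R^d}u(t,x)=0\quad\text{for all }t>0,
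\end{equation}
with $u(0,\cdot)=u^0$. Again \eqref{conc} holds for a.e.\ $t$.
\end{theorem}

In \cite{BMP} it is also assumed that $n_\e^0\geq e^{-M_0/\e}$ on a fixed ball. We do not need this.

\medskip
The difficulty in both theorems is the compactness of $(u_\e)$. For the parabolic model, \cite{BMP} obtains it from a Bernstein estimate on $\sqrt{C-u_\e}$, a comparison argument with singular barriers that justifies this estimate, and three further arguments for the lower bound, the modulus in $x$ near $t=0$ and the modulus in $t$. We use one observation instead. Dropping $R$ during a time $\tau$ changes $u_\e$ by at most $K_2\tau$. What remains is, up to explicit terms, a locally bounded \emph{convex} function of $(x/2\tau,1/4\tau)$. This gives the bounds and the equicontinuity in $x$ and $t$ together.

For the integral model, \cite{BMP} derives an inequality for the derivatives, or the difference quotients, of $u_\e$ and applies a maximum principle whose coefficients depend on $u_\e$. We observe that the \emph{convex} combination $(1-|h|)\,u_\e(t,x+h)+|h|\,k(t)$ is a supersolution for an explicit affine function $k$. Only Gronwall's lemma for the linear equation on $n_\e$ is then needed. The resulting inequality controls $\nabla u_\e$, $\p_tu_\e$ and the tails of the integral term.

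Several ingredients are not new. The $BV$ estimate on $I_\e$ comes from \cite{PB,BMP}. The linear upper bound on $u_\e$, and the idea that $-u_\e$ controls the gradient, come from \cite{BMP}, where the heat kernel also serves to bound $u_\e$ from below (Lemma C.1). The convexity of logarithmic Laplace transforms is classical. So is the use of convex combinations in comparison proofs for convex Hamiltonians \cite{Ishii87}, and our inequality, written for $n_\e$, has the form of Wang's Harnack inequality \cite{Wang}. In the passage to the limit we correct the test function by a time primitive of the Hamiltonian, in the spirit of \cite{Ishii85,LP,Barles}. We prove everything that we use from these works.

The closest alternative to the method of \cite{BMP} is probabilistic. Champagnat and Henry \cite{CH} treat the parabolic model, with several resources, by the Feynman-Kac formula, Schilder's theorem and a version of Varadhan's lemma. Jeddi \cite{J26} follows this route for an integral model with constant mutation rate and an exponentially decaying kernel. Both obtain a variational formula for $u$, which we do not. On the other hand, they rely on sample-path large deviations and assume equi-Lipschitz, convergent $u_\e^0$. For a trait-dependent mutation rate, the Lipschitz estimate for the discrete model of \cite{J24} adapts the computation of \cite{BMP}. Uniqueness for the limit problem is a separate question, for which we refer to \cite{CL}.

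\medskip
Section \ref{sec:prelim} collects the bounds common to the two models. Sections \ref{sec:par} and \ref{sec:int} contain the two convexity arguments. Section \ref{sec:asymp} passes to the limit in both models at once, and the Appendix proves the estimates on $I_\e$.

%---------------------------------------
\section{Preliminary results}\label{sec:prelim}

For fixed $\e$, the solution in the theorems is the nonnegative solution given by Picard iteration, and we use only its standard regularity. For \eqref{par}, it lies in $C([0,\infty);L^1)$, satisfies Duhamel's formula, and is classical and positive for $t>0$. Equation \eqref{int} is an ordinary differential equation in $L^1\cap C_b$, and its solution is positive because $n_\e^0$ is. Thus $u_\e$ satisfies, respectively,
\begin{equation}\label{upar}
\p_tu_\e=\e\Delta u_\e+|\nabla u_\e|^2+R(x,I_\e),
\end{equation}
\begin{equation}\label{uint}
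\p_tu_\e=R(x,I_\e)+\int K(z)\,b(x+\e z,I_\e)\,e^{D_\e u_\e(t,x,z)}dz,
\end{equation}
where $D_\e w(t,x,z)=\big(w(t,x+\e z)-w(t,x)\big)/\e$.

Throughout, $\e\leq1$ is small enough, and $c$, $C$ denote positive constants independent of $\e$ and $t$. In this section we assume the hypotheses of Theorem \ref{th:par} or of Theorem \ref{th:int}, according to the model.

\begin{theorem}\label{th:bv}
In both models, $I_\e(t)\in J$ for all $t\geq0$, and $\int_0^T|I_\e'|\,dt\leq C(1+T)$ for all $T>0$.
\end{theorem}

The proof is in Appendix \ref{app}. In particular, \eqref{HR} applies along the solution. From now on we regard $I_\e$ as a given function, so that the equations for $n_\e$ are linear. Let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$.

\begin{lemma}\label{lem:comp}
{\rm(i)} In the parabolic model, for $0\leq s<t$,
\begin{equation}\label{sandwich}
|u_\e(t,x)-U_\e^s(t,x)|\leq K_2(t-s),\qquad\text{where }\ U_\e^s(t,\cdot)=\e\ln\big(G_{\e(t-s)}*n_\e(s,\cdot)\big).
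\end{equation}
{\rm(ii)} In the integral model, let $w$ be continuous and $C^1$ in $t$. If $w$ satisfies \eqref{uint} with $\geq$ in place of $=$, and $w(0,\cdot)\geq u_\e^0$, then $u_\e\leq w$.
\end{lemma}

\begin{proof}
(i) The functions $v_\pm=e^{\pm K_2t/\e}n_\e$ satisfy $\pm(\p_t-\e\Delta)v_\pm\geq0$. Apply Duhamel's formula between $s$ and $t$.

(ii) The function $f=e^{K_2t/\e}(n_\e-e^{w/\e})$ is bounded above on bounded time intervals, $f(0,\cdot)\leq0$, and
\[
\e\,\p_tf\leq(R+K_2)f+\int K(z)\,b(x+\e z,I_\e)f(t,x+\e z)\,dz\leq(2K_2+b_M)\sup_yf_+(t,y).
\]
Integrating in time and using Gronwall's lemma gives $f_+=0$.
\end{proof}

\begin{lemma}\label{lem:mass}
In both models, for each $T>0$ there is a radius $\rho_T$ such that, for $0\leq t\leq T$,
\begin{equation}\label{mass}
\int_{|x|>\rho_T}n_\e\,dx\leq C\e^d,\qquad c\leq\int_{|x|\leq\rho_T}n_\e\,dx\leq\int_{\R^d}n_\e\,dx\leq C.
\end{equation}
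\end{lemma}

\begin{proof}
We first check that $u_\e(t,x)\leq-A|x|+B+C_0t$. In the integral model, the right side is a supersolution for $C_0=K_2+b_M\int K(z)e^{A|z|}dz$. In the parabolic model, for any unit vector $\nu$, the bound $u_\e^0\leq B-A\nu\cdot x$ gives $U_\e^0\leq B-A\nu\cdot x+A^2t$, so \eqref{sandwich} allows us to take $C_0=A^2+K_2$.

Hence $n_\e\leq e^{-A|x|/2\e}$ for $|x|>\rho_T:=2(B+C_0T)/A$, which is enough for the first estimate. The others follow from it, since $I_\e\in J$ and $\psi_m\leq\psi\leq\psi_M$.
\end{proof}

%---------------------------------------
\section{Regularity results for equations (\ref{par})-(\ref{parI})}\label{sec:par}

\begin{theorem}\label{th:regpar}
Under \eqref{Hpsi}-\eqref{H0}, the family $(u_\e)$ is locally bounded and equicontinuous in $(0,\infty)\times\R^d$. If $u_\e^0$ converges locally uniformly to a continuous function $u^0$, then for every $x_0\in\R^d$
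\begin{equation}\label{trace}
u_\e(t,x)\to u^0(x_0)\qquad\text{as }(\e,t,x)\to(0,0,x_0).
\end{equation}
\end{theorem}

Unlike \cite[Theorem 3.1]{BMP}, this statement contains no gradient bound; Theorem \ref{th:par} does not require one. We treat positive times first, and then the initial time.

\subsection{Bounds and equicontinuity for $t>0$}

Fix $s>0$, and for $\xi\in\R^d$ and $a>0$ set
\[
\Lambda_\e(\xi,a)=\e\ln\int e^{(\xi\cdot y-a|y|^2)/\e}\,n_\e(s,y)\,dy.
\]
By H\"older's inequality, $\Lambda_\e$ is convex. By \eqref{mass},
\[
-\rho_s|\xi|-a\rho_s^2+\e\ln c\ \leq\ \Lambda_\e(\xi,a)\ \leq\ \frac{|\xi|^2}{4a}+\e\ln C.
\]
Convex functions that are locally uniformly bounded on an open set are locally uniformly Lipschitz there. Expanding the square in the heat kernel gives, with $\tau=t-s$,
\[
U_\e^s(t,x)=\Lambda_\e\Big(\frac{x}{2\tau},\frac1{4\tau}\Big)-\frac{|x|^2}{4\tau}-\frac{\e d}{2}\ln(4\pi\e\tau).
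\]
So the $U_\e^s$ are locally bounded and locally Lipschitz in $(s,\infty)\times\R^d$, uniformly in $\e$.

Now let $t_0>0$, $x_0\in\R^d$ and $s\in(0,t_0)$. By \eqref{sandwich}, the $u_\e$ are uniformly bounded near $(t_0,x_0)$, and
\[
\limsup_{(t,x)\to(t_0,x_0)}\ \sup_\e\,|u_\e(t,x)-u_\e(t_0,x_0)|\leq2K_2(t_0-s).
\]
Letting $s\uparrow t_0$ proves the equicontinuity.

\subsection{Behavior near $t=0$}

Let $\ell=u^0(x_0)$ and $\eta>0$. Choose $\delta>0$ such that $|u_\e^0(y)-\ell|\leq\eta$ for $|y-x_0|\leq2\delta$ and small $\e$. Since $n_\e^0\leq e^{B/\e}$, we have for $|x-x_0|\leq\delta$
\[
(1-q)\,e^{(\ell-\eta)/\e}\leq G_{\e t}*n_\e^0(x)\leq e^{(\ell+\eta)/\e}+q\,e^{B/\e},\qquad q=\int_{|y|>\delta}G_{\e t}(y)\,dy .
\]
The identity $G_s(y)=2^{d/2}e^{-|y|^2/8s}G_{2s}(y)$ gives $q\leq2^{d/2}e^{-\delta^2/8\e t}$. Therefore $q\leq1/2$ and $qe^{B/\e}\leq e^{\ell/\e}$ for $t$ below a threshold independent of $\e\leq 1$. For such $t$, \eqref{sandwich} yields
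\[
|u_\e(t,x)-\ell|\leq\eta+\e\ln2+K_2t,
\]
and \eqref{trace} follows. \qed

%---------------------------------------
\section{Regularity results for equations (\ref{int})-(\ref{intI})}\label{sec:int}

\begin{theorem}\label{th:regint}
Under the assumptions of Theorem \ref{th:int}, set $k(t)=B+L+(2K_2+b_Me^{L_1})\,t$. Then
\begin{equation}\label{key}
u_\e(t,y)-u_\e(t,x)\leq|y-x|\,\big(k(t)-u_\e(t,x)\big)\qquad\text{for all }t\geq0,\ x,y\in\R^d.
\end{equation}
On each compact subset of $[0,\infty)\times\R^d$, the $u_\e$ are uniformly bounded and uniformly Lipschitz, and there is a constant $S$ independent of $\e$ such that
\begin{equation}\label{dom}
D_\e u_\e(t,x,z)\leq S|z|\qquad\text{for all }z\in\R^d.
\end{equation}
\end{theorem}

We prove \eqref{key} and then read the other statements from it.

\subsection{A convex combination is a supersolution}

Fix $h\in\R^d$ with $\theta:=|h|\leq1$, and let
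\[
w(t,x)=(1-\theta)\,u_\e(t,x+h)+\theta\,k(t).
\]
We omit the argument $I_\e(t)$. Any Lipschitz function $f$ that is bounded above satisfies $f(x)\leq(1-\theta)f(x+h)+\theta(\operatorname{Lip}f+\sup f)$. In particular,
\[
u_\e^0(x)\leq w(0,x),\qquad R(x)\leq(1-\theta)R(x+h)+2K_2\theta.
\]
Next, $D_\e w(t,x,z)=(1-\theta)p$ with $p=D_\e u_\e(t,x+h,z)$. Since $\ln b$ is $L_1$-Lipschitz in $x$ and the exponential is convex,
\[
b(x+\e z)\,e^{(1-\theta)p}\leq b(x+h+\e z)\,e^{(1-\theta)p+\theta L_1}\leq(1-\theta)\,b(x+h+\e z)\,e^{p}+\theta\,b_Me^{L_1}.
\]
We integrate against $K$, add the inequality for $R$, and use \eqref{uint} at $x+h$:
\[
R(x)+\int K(z)\,b(x+\e z)\,e^{D_\e w(t,x,z)}dz\leq(1-\theta)\,\p_tu_\e(t,x+h)+\theta\,k'(t)=\p_tw(t,x).
\]
By Lemma \ref{lem:comp}(ii), $u_\e\leq w$. This is \eqref{key} for points at distance at most $1$. The case $\theta=1$ reads $u_\e\leq k$, and this implies \eqref{key} for points at distance larger than $1$.

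\subsection{Local bounds and Lipschitz estimates}

By \eqref{uint} we have $\p_tu_\e\geq-K_2$, hence $u_\e^0(x)-K_2t\leq u_\e(t,x)\leq k(t)$. Thus, on any set $[0,T]\times\{|x|\leq\rho\}$, we have $0\leq k-u_\e\leq S$ with $S$ independent of $\e$. There, \eqref{key} gives both \eqref{dom} and the Lipschitz bound in $x$. Inserting \eqref{dom} in \eqref{uint} gives
\[
-K_2\leq\p_tu_\e\leq K_2+b_M\int K(z)e^{S|z|}dz,
\]
which is the Lipschitz bound in $t$. \qed

%---------------------------------------
\section{Asymptotic behavior of $u_\e$}\label{sec:asymp}

Both limit equations have the form $\p_tu=H(x,\nabla u,I(t))$, where
\[
H(x,p,I)=R(x,I)+|p|^2\qquad\text{or}\qquad H(x,p,I)=R(x,I)+b(x,I)\int K(z)e^{p\cdot z}dz
\]
is continuous on $\R^d\times\R^d\times J$. Several definitions of viscosity solution are in use when $I$ is discontinuous. We cover them together by allowing a large class of test functions.

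A \emph{test function} is a function $\Phi(t,x)$ such that $\Phi$ and $\nabla\Phi$ are continuous and the distribution $\p_t\Phi$ is locally integrable. A continuous function $u$ is a \emph{subsolution} if, whenever $u-\Phi$ has a local maximum at a point $(t_0,x_0)$ with $t_0>0$,
\begin{equation}\label{visc}
\essliminf_{(t,x)\to(t_0,x_0)}\big[\p_t\Phi-H(x,\nabla\Phi,I(t))\big]\leq0.
\end{equation}
It is a \emph{supersolution} if the essential upper limit is $\geq0$ at local minima, and a \emph{solution} if it is both.

Taking $\Phi\in C^1$ gives the usual inequalities with the semicontinuous envelopes of the Hamiltonian. Taking $\Phi=\varphi+\int_0^t\beta(s)ds$, with $\varphi\in C^1$ and $\beta\in L^1_{\rm loc}$, gives those of \cite{Ishii85,LP}. Taking $\Phi=\varphi+\int_0^tR(x,I(s))ds$ gives the formulation of \eqref{HJpar} used in \cite[Section 5]{BMP}.

\begin{proof}[Proof of Theorems \ref{th:par} and \ref{th:int}]
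\textbf{Step 1 (Limits and initial condition).} By Theorem \ref{th:bv} and Helly's theorem, $I_\e\to I$ a.e.\ along a subsequence. By \eqref{mass} we may assume that $n_\e$ converges weakly-$*$, in the dual of $L^1(0,\infty;C_0(\R^d))$, to a family of nonnegative measures $n(t,\cdot)$. By the Arzel\`a-Ascoli theorem we may also assume that $u_\e\to u$ locally uniformly. This convergence holds in $(0,\infty)\times\R^d$ for the parabolic model (Theorem \ref{th:regpar}), and in $[0,\infty)\times\R^d$ for the integral model (Theorem \ref{th:regint}). The statements at $t=0$ follow from \eqref{trace} in the first case and are immediate in the second.

\medskip\noindent
\textbf{Step 2 (Constraint).} Let $t>0$ and $\rho\geq\rho_t$. Since $u_\e(t,\cdot)$ converges uniformly on $\{|x|\leq\rho\}$ to a continuous function, \eqref{mass} gives
\[
\max_{|x|\leq\rho}u(t,x)=\lim_{\e\to0}\ \e\ln\int_{|x|\leq\rho}e^{u_\e(t,x)/\e}dx=0.
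\]
As $\rho$ is arbitrarily large, $\max_{\R^d}u(t,\cdot)=0$.

\medskip\noindent
\textbf{Step 3 (Mass and support of $n$).} The first estimate in \eqref{mass} allows us to test the weak convergence against $\chi(t)\psi(x)$ with $\chi\in C_c(0,\infty)$. This gives $\int\psi(x)\,n(t,dx)=I(t)$ for a.e.\ $t$. On the open set $\{u<0\}$, $n_\e=e^{u_\e/\e}$ tends to $0$ locally uniformly, so $n(t,dx)\,dt$ vanishes there. Hence, for a.e.\ $t$, $n(t,\cdot)$ vanishes on the open set $\{u(t,\cdot)<0\}$. This proves \eqref{conc}.

\medskip\noindent
\textbf{Step 4 (Limit equation).} Suppose that \eqref{visc} fails at a local maximum point $(t_0,x_0)$ of $u-\Phi$. Adding $|t-t_0|^2+|x-x_0|^2$ to $\Phi$, we may assume that the maximum is strict. Let $p_0=\nabla\Phi(t_0,x_0)$ and
\[
g_\e(t)=\int_0^tH(x_0,p_0,I_\e(s))\,ds,\qquad g(t)=\int_0^tH(x_0,p_0,I(s))\,ds.
\]
Then $g_\e\in C^1$ and $g_\e\to g$ locally uniformly. As $H$ is uniformly continuous on compact sets, there is $\eta>0$ such that $\p_t(\Phi-g)\geq\eta$ a.e.\ near $(t_0,x_0)$. Set
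\[
\Phi_\e=(\Phi-g)*\omega_\e+g_\e,
\]
where $\omega_\e\geq 0$ is a standard mollifier in $(t,x)$ of radius $\sqrt\e$. On a small closed ball $Q$ centered at $(t_0,x_0)$, we have $\Phi_\e\to\Phi$ and $\nabla\Phi_\e\to\nabla\Phi$ uniformly, and
\[
\e|\Delta\Phi_\e|\leq C\sqrt\e,\qquad\p_t\Phi_\e\geq H(x_0,p_0,I_\e(t))+\eta.
\]
Let $(t_\e,x_\e)$ maximize $u_\e-\Phi_\e$ over $Q$. These points tend to $(t_0,x_0)$, so they are interior for small $\e$. Along a further subsequence $I_\e(t_\e)\to\bar I\in J$. Since $\p_tu_\e=\p_t\Phi_\e$ at $(t_\e,x_\e)$,
\begin{equation}\label{contra}
\liminf_{\e\to0}\p_tu_\e(t_\e,x_\e)\geq H(x_0,p_0,\bar I)+\eta.
\end{equation}

We contradict \eqref{contra} by showing that $\limsup\p_tu_\e(t_\e,x_\e)\leq H(x_0,p_0,\bar I)$. In the parabolic model this follows from \eqref{upar}, because at $(t_\e,x_\e)$ we have $\nabla u_\e=\nabla\Phi_\e\to p_0$ and $\e\Delta u_\e\leq\e\Delta\Phi_\e\to0$. In the integral model, for each fixed $z$ and for $\e$ small,
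\[
D_\e u_\e(t_\e,x_\e,z)\leq D_\e\Phi_\e(t_\e,x_\e,z)\to p_0\cdot z,\qquad b(x_\e+\e z,I_\e(t_\e))\to b(x_0,\bar I).
\]
By \eqref{dom}, the integrand in \eqref{uint} lies between $0$ and the integrable function $b_MK(z)e^{S|z|}$, so Fatou's lemma gives the claim.

Thus $u$ is a subsolution. At a local minimum, we subtract the quadratic term, replace $\eta$ by $-\eta$, and reverse the comparisons between $u_\e$ and $\Phi_\e$. Fatou's lemma applies again, since the integrand is nonnegative, and $u$ is a supersolution.
\end{proof}

%---------------------------------------
\appendix
\section{Proof of Theorem \ref{th:bv}}\label{app}

This is the argument of \cite{PB} and \cite[Appendix B]{BMP}, written for both models at once. Let $\phi$ be $\psi$, or $\psi\,r(\cdot,\lambda)$ with $\lambda\in J$ fixed. As long as $I_\e(t)\in J$,
\begin{equation}\label{moment}
\frac{d}{dt}\int\phi\,n_\e\,dx=\frac1\e\int\phi\,r(x,I_\e)\,n_\e\,dx+O(1),
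\end{equation}
uniformly in $\e$, $t$ and $\lambda$. Indeed, the remainder is
\[
\e\int\Delta\phi\;n_\e\,dx\qquad\text{or}\qquad\iint K(z)\,\frac{\phi(x-\e z)-\phi(x)}{\e}\,b(x,I_\e)\,n_\e(t,x)\,dz\,dx.
\]
Here $\int n_\e\,dx\leq2I_M/\psi_m$, and $\phi$ is bounded in $W^{2,\infty}$ in the parabolic model and in $W^{1,\infty}$ in the integral model.

Set $P_\e(t)=\int\psi\,r(x,I_\e)\,n_\e\,dx$. With $\phi=\psi$, \eqref{moment} reads
\begin{equation}\label{Iprime}
I_\e'=P_\e/\e+O(1).
\end{equation}
By \eqref{Hr}, $P_\e\leq-2I_M^2/K_1$ when $I_\e=2I_M$, and $P_\e\geq I_m^2/(4K_1)$ when $I_\e=I_m/2$. For small $\e$, the function $I_\e$, which starts in $[I_m,I_M]$, therefore never reaches the endpoints of $J$.

Next, let $\alpha_\e(t)=-\int\psi\,\frac{\p r}{\p I}(x,I_\e)\,n_\e\,dx$. By \eqref{Hr}, $c\leq\alpha_\e\leq C$. The chain rule, \eqref{moment} with $\lambda=I_\e(t)$, and \eqref{Iprime} give
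\[
P_\e'=-\alpha_\e I_\e'+\frac1\e\int\psi\,r(x,I_\e)^2\,n_\e\,dx+O(1)\geq-\frac{\alpha_\e}{\e}P_\e-C.
\]
Since $|P_\e(0)|\leq C$, it follows that $P_\e(t)\geq-Ce^{-ct/\e}-C\e$. By \eqref{Iprime}, the negative part of $I_\e'$ is then at most $C+C\e^{-1}e^{-ct/\e}$. Hence
\[
\int_0^T|I_\e'|\,dt=I_\e(T)-I_\e(0)+2\int_0^T(I_\e')_-\,dt\leq C(1+T),
\]
as claimed. \qed

\end{document}
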